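# Sharp logarithmic growth of entanglement from one boundary term in an Anderson localized chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work indicates that one interaction term at the end of the random-field $XX$ chain makes entanglement grow without bound. We prove this and determine the growth law at strong disorder $h$. Starting from a random product state, the entropy of the $\ell$ spins nearest the interacting end is $\frac12\min\{\ell,(L-\ell)_+\}$, where $L=\min\{N,\ln t/(2\ln h)\}$. The error is a fraction of $L$ that vanishes as $h\to\infty$, uniformly in the system size $N$ and over large time scales $t$. At every disorder strength, we also prove that the spectrum almost surely has non-degenerate gaps, which implies a volume law at long times. No assumption on level statistics is made.

## 1 Introduction

Disorder can localize both free particles [1] and interacting systems [2], and entanglement dynamics tells the two apart. In an Anderson localized (AL) chain, entanglement growth is bounded [3]. In a many-body localized (MBL) chain, it is observed to be logarithmic in time [4], which is explained heuristically by dephasing [5].

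The rigorous results on this logarithm are mainly upper bounds, derived from logarithmic light cones [6, 7]. In the other direction, Huang [8] proved a volume law at infinite time for Hamiltonians with non-degenerate gaps. That theorem gives no time scale.

Consider the chain
$$H_{XXb}=\sum_{j=1}^{N-1}(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y)+\sum_{j=1}^Nh_j\sigma_j^z+\Delta\sigma_1^z\sigma_2^z,$$
with independent $h_j$ uniform on $[-h,h]$. It is AL for $\Delta=0$. Huang [9] introduced this model, with the sites numbered from the other end, and studied it numerically for $\Delta\ne0$. He found slow entanglement growth followed by a volume law with coefficient close to $1/2$. He asked whether the gaps are almost surely non-degenerate and whether the growth can be understood analytically.

We answer the first question for all parameters and the second at strong disorder. Our main theorem gives matching upper and lower bounds on the entropy, including the constants.

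Several earlier works are close to ours. Toniolo and Bose [10] proved a logarithmic light cone for the random $XX$ chain with one $\sigma^z\sigma^z$ term. This limits the growth but does not show that it occurs. Brighi et al. [11] studied a mobile impurity in an Anderson insulator numerically and heuristically. Imbrie [12] and Borgnia et al. [7] derive MBL from an assumption on level spacings, which Ref. [7] removes for a chain with heavy-tailed weak bonds.

De Roeck and Hannani [13] proved localization and Poisson statistics in the quantum sun model. Our model resembles theirs in the basis of single-particle eigenmodes, and we borrow their strategy of adding weakly coupled modes one at a time. Here, however, the mode energies and couplings are dependent. Linear combinations of such energies were studied in Ref. [14].

## 2 Results

**Definition 1** (entanglement entropy). For a pure state of the chain, $S_\ell=-\operatorname{tr}(\rho\ln\rho)$, where $\rho$ is the reduced state of sites $1,\dots,\ell$.

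**Definition 2** (Haar-random product state). This is a state $\Psi=\bigotimes_j\Psi_j$ whose factors are independent and uniform on the Bloch sphere.

We write $S_\ell(t)$ for the entropy of $e^{-iH_{XXb}t}\Psi$.

**Theorem 1.** Let $\Delta\neq0$ and $\varepsilon>0$. There is $h_0$ such that for each $h\ge h_0$ there is $L_0$ with the following property. If
$$L:=\min\Big\{N,\frac{\ln T}{2\ln h}\Big\}\ge L_0,$$
then for every $1\le\ell<N$,
$$\mathbb E\,\Big|S_\ell(t)-\tfrac12\min\{\ell,(L-\ell)_+\}\Big|\le\varepsilon L.$$
The expectation is over the fields, over $\Psi$, and over $t$ uniform in $[T,2T]$.

The entropy profile is thus a tent whose base $L$ grows logarithmically until it fills the chain. The disorder strength stays fixed as $N$ and $T$ grow. Two special cases follow immediately.

**Corollary 1.** In the setting of Theorem 1:

1. If $T\le h^{2N}$, then $\big|\max_\ell\mathbb ES_\ell(t)-\frac{\ln T}{8\ln h}\big|\le\frac{\varepsilon\ln T}{\ln h}$, however large $N$ is.
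2. If $T\ge h^{2N}$, then $\mathbb E\big|S_\ell(t)-\frac12\min\{\ell,N-\ell\}\big|\le\varepsilon N$.

The second statement is the saturation profile seen numerically in Ref. [9]. To leading order, the half-chain entropy starts to grow at $t=h^N$ and saturates at $t=h^{2N}$.

The mechanism is as follows. The eigenmode near site $k$ has amplitude about $h^{-k}$ at the boundary. Modes $k$ and $l$ therefore acquire an interaction of about $h^{-2(k+l)}$, and they dephase once $k+l<L$. Each dephased pair across the cut contributes $1/2$, the mean Shannon entropy of a random qubit in the $z$ basis. The main work is to exclude cancellations among these interactions, to all orders in $\Delta$.

**Definition 3** (non-degenerate gaps). A spectrum $\{E_a\}$ has non-degenerate gaps if no two of the numbers $E_a-E_b$ with $a\ne b$ coincide.

**Theorem 2.** For all $N\ge2$, $h>0$ and $\Delta\ne0$, the spectrum of $H_{XXb}$ almost surely has non-degenerate gaps.

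**Corollary 2.** For even $N$ and all $h>0$, $\Delta\neq0$, almost surely
$$\mathbb E_\Psi\lim_{T\to\infty}\frac1T\int_0^TS_{N/2}(t)\,dt\ge\frac N2\ln\frac98-\ln2 .$$

Theorem 2 and Corollary 2 are proved in Appendix B. Theorem 1 is proved in Appendix D, using Appendices A–C.

## 3 Summary and outlook

One boundary term produces a long-time volume law at every disorder strength. At strong disorder it produces logarithmic growth, uniformly in the system size, with an explicit profile. Some questions remain.

- Is the growth logarithmic at weak disorder? There we have only the infinite-time result.
- What are the exact constants at finite $h$? Ours are sharp only as $h\to\infty$.
- Can the error $\varepsilon L$ be reduced enough to resolve cuts with $\ell\ll L$?

## Appendix A: Single-particle estimates

The Jordan–Wigner transformation gives $H_{XXb}=2H+\text{const}$, where
$$H=\sum_{i,j}J_{ij}c_i^\dagger c_j+Uc_1^\dagger c_2^\dagger c_2c_1,\qquad U=2\Delta .$$
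The matrix $J$ is tridiagonal, with off-diagonal entries $1$ and diagonal entries $v_j=h_j-\Delta\mathbf 1_{j\le2}$. We work with $H$, since the factor $2$ changes $L$ by less than $1$.

Fix $0<\eta\le1/100$ and take $h$ large depending on $\eta$ and $\Delta$. Unless stated otherwise, constants $C$ depend only on $\Delta$. The least distance between two eigenvalues of $X$, counted with multiplicity, is $\operatorname{gap}(X)$.

### A.1 Localization

For an interval $I=[a,b]$, let $J_I$ be the restriction of $J$, and put $G_I(E)=(J_I-E)^{-1}$ and $P_I(E)=\det(E-J_I)$. The spectrum of $J_I$ is simple and lies in $[-2h,2h]$. A normalized real eigenpair $(\lambda,u)$ satisfies
$$u(j)=u(a)P_{[a,j-1]}(\lambda),\qquad |u(a)u(b)|^{-1}=\prod_{\lambda'\ne\lambda}|\lambda-\lambda'|.\tag{1}$$

We use spectral averaging [15] and Minami's estimate [16]:
$$\mathbb E_{v_i}\sum_{(\lambda,u)}u(i)^2\mathbf 1_{\lambda\in X}\le\frac{|X|}{2h},\qquad \Pr(\operatorname{gap}(J_I)<\delta)\le C|I|^2\delta/h.\tag{2}$$
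Summing the first bound over $i$ gives Wegner's estimate.

Let $Q_I(i,j)=\sum_u|u(i)u(j)|$. The fractional moment method [15] gives
$$\mathbb E\,Q_I(i,j)\le h^{-(1-\eta/2)|i-j|}.\tag{3}$$
Indeed, for $j>i$ we have $|u(j)/u(i)|=\prod_{p=i+1}^j|G_{[p,b]}(p,p;\lambda)|$. Put $\alpha=1-\eta/4$. Applying (2) and then integrating over $v_{i+1},\dots,v_j$ in turn yields
$$\mathbb E\sum_u|u(i)|^{2-\alpha}|u(j)|^\alpha\le2\big(h^{-\alpha}/(1-\alpha)\big)^{j-i}.$$
The mirror bound and the Cauchy–Schwarz inequality give (3).

The matrix $(u(k)^2)_{u,k}$ is doubly stochastic. By Birkhoff's theorem, we can label the eigenvectors bijectively by sites, at random, so that $u$ gets label $k$ with probability $u(k)^2$. Do this for every interval, with independent auxiliary randomness, and choose signs so that $u_k(k)\ge0$. With $e_k$ the coordinate vector, (3) gives
$$\mathbb E|u_k(j)|\le h^{-(1-\eta/2)|j-k|},\qquad\mathbb E\|u_k-e_k\|\le Ch^{-1/2}.\tag{4}$$
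The *peak* of $u$ is the first site at which $|u|$ is maximal.

Call an interval $\Lambda$ *$r$-regular* if every subinterval $I$ satisfies:

- **(R1)** $|u_k(j)|\le h^{-(1-\eta)|j-k|}$ whenever $|j-k|\ge r$.
- **(R2)** $\operatorname{gap}(J_I)\ge h^{-r}$.
- **(R3)** $\operatorname{dist}(\lambda_k,\operatorname{spec}J_{I'})\ge h^{-r}$ for each interval $I'\subset\Lambda$ that avoids the peak of $u_k$.

By (2), (4) and a union bound, regularity fails with probability at most $C|\Lambda|^7h^{-\eta r/2}$. For (R3), use that $u_k^2\ge1/|I|$ at the peak. Below, $r$ is always large and $|\Lambda|$ is at most a fixed power of $r$. In particular, each peak is within $r$ of its label.

Let $I\subset I'$ with $I$ $r$-regular. Let $(\omega,\phi)$ be an eigenpair of $J_{I'}$ with label $k$ that obeys (R1), and suppose $\operatorname{dist}(k,I'\setminus I)>d\ge10r$. The restriction of $\phi$ is an approximate eigenvector of $J_I$. By (R2), $J_I$ has an eigenpair $(\lambda,u)$, its *partner*, such that, up to sign,
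$$|\lambda-\omega|+\|u-\phi\|\le h^{-d/2}.\tag{5}$$
Distinct eigenvectors have distinct partners, and the labels of partners differ by at most $2r$. If $I'$ is regular, the same argument works from $I$ to $I'$.

If $I'=[a,b]$ is regular, $i$ is the peak of $u$, and $j<i$, then (1), (5) and (R3) give
$$\phi(j)=\big(1+O(h^{-d/4})\big)\,u(i)\,\frac{P_{[a,j-1]}(\lambda)}{P_{[a,i-1]}(\lambda)}.\tag{6}$$

### A.2 Gradients of signed sums of eigenvalues

In a chain $[1,M]$, let $\Lambda(j_0,R)=[j_0-R,j_0+R]\cap[1,M]$ for $1\le R<j_0\le M$. Denote its eigenvectors by $\phi_k$. Call the box *flat* if there are $m_k\in\{0,\pm1\}$ such that $m_k\ne0$ for some $|k-j_0|\le R/10$, and
$$\varrho(j):=\sum_km_k\phi_k(j)^2\quad\text{obeys}\quad|\varrho(j)|\le h^{-\sqrt R}\quad\text{for all }|j-j_0|\le R/2.$$
Note that $\varrho(j)$ is the derivative of the corresponding signed sum of eigenvalues with respect to $v_j$.

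**Lemma 1.** The box $\Lambda(j_0,R)$ is flat with probability at most $R^{-20}$.

*Proof.* We use multiscale induction, in the manner of Ref. [17].

Suppose first that $R\le h^{1/50}$. By (4), except with probability $CRh^{-1/2}\le R^{-20}$, all $\phi_k(k)^2\ge3/4$. Then $|\varrho(k)|\ge1/2$ whenever $m_k\neq0$, so the box is not flat.

For larger $R$, put $r=\lfloor R^{1/20}\rfloor$ and $D=r^7$. We discard two events, each of probability at most $R^{-20}/3$. The first is that the box is not $r$-regular. The second is that it contains $21$ disjoint flat boxes of radius $r^2$. By induction and independence, this has probability at most $(3Rr^{-40})^{21}$.

Suppose the box is flat, with coefficients $m$. If $m_k\ne0$ and $|k-j_0|\le R/3$, then $\Lambda(k,r^2)$ is flat. To see this, replace the eigenvectors labelled within $3r^2/4$ of $k$ by their partners, and drop the rest. On the central half of the small box, this changes $\varrho$ by at most $CRh^{-r^2/9}$.

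Hence $m$ has at most $100r^2$ nonzero entries within $R/3$ of $j_0$. So there is $k_0\in\operatorname{supp}m$, within $R/5$ of $j_0$, with no support in $[k_0-10D,k_0)$. Put
$$p=k_0-D,\qquad X=\operatorname{supp}m\cap[k_0,k_0+10D],\qquad q=|X|\le100r^2.$$
Labels outside $X$ contribute at most $h^{-9D}$ to $\varrho(p)$.

For $k\in X$, let $(\lambda_k,u_k)$ be the partner in the part of the box to the right of $p+2$, and let $i_k$ be its peak. Let $a=j_0-R$. The Schur complement formula gives, at energy $\lambda_k$,
$$P_{[a,i_k-1]}=P_{[a,p-1]}\,P_{[p+3,i_k-1]}\,Z_k,\qquad Z_k=y_1y_2y_3-y_1-y_3,$$
$$y_1=\lambda_k-v_p+g_k,\qquad y_2=\lambda_k-v_{p+1},\qquad y_3=\lambda_k-v_{p+2}+g_k'.$$
Here $g_k$ and $g_k'$ are boundary entries of $G_{[a,p-1]}$ and $G_{[p+3,i_k-1]}$. Also, $1/Z_k$ is, up to sign, an entry of $G_{[a,i_k-1]}$. Thus (R3) gives $h^{-r}\le|Z_k|\le h^{3r}$. By (1) and (6),
$$\phi_k(p)=\big(1+O(h^{-D/5})\big)u_k(p+3)/Z_k .$$

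Let $A=\max_{k\in X}u_k(p+3)^2$. Applying (1) to $u_{k_0}$ gives $A\ge h^{-3D}$. Flatness now forces
$$|\Pi|\le Ah^{-D/8},\qquad \Pi:=\sum_{k\in X}m_ku_k(p+3)^2\prod_{k'\in X\setminus\{k\}}Z_{k'}^2.\tag{7}$$

To bound the probability of (7), fix $p$ and condition on all potentials except $v_p,v_{p+1},v_{p+2}$. Fix a signed set of $q$ eigenvectors of the right part, for which we may assume (R2). Then $\Pi$ is a polynomial of degree at most $2q$ in each of the three variables. Its coefficient of $(v_pv_{p+2})^{2q-2}$ is
$$\sum_km_ku_k(p+3)^2\prod_{k'\ne k}(\lambda_{k'}-v_{p+1})^2 .$$
Evaluate this at $v_{p+1}=\lambda_k$, for the $k$ that attains $A$. By (R2), some coefficient of $\Pi$ has modulus at least $Ah^{-Cr^3}$.

By Remez's inequality, a polynomial in one $v_j$ of degree at most $d$, with a coefficient of modulus at least $1$, is smaller than $\delta$ in modulus with probability at most $C\delta^{1/d}$. Applying this to the three variables in turn bounds the probability of (7) by $Ch^{-r^5/C}$. There are at most $(CR)^{101r^2}$ choices of $p$ and of the signed set. Their total contribution is below $R^{-20}/3$. ∎

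## Appendix B: Perturbation theory and proof of Theorem 2

Let $(\omega_k,\phi_k)$ be the eigenpairs of $J$. Put $z_k=\phi_k(1)$, $f_k=\sum_j\phi_k(j)c_j$ and $\hat n_k=f_k^\dagger f_k$. Since $\phi_k(2)=(\omega_k-v_1)z_k$,
$$H=\sum_k\omega_k\hat n_k+UV^\sharp V,\qquad V=c_2c_1=\sum_{k<l}(\omega_l-\omega_k)z_kz_lf_lf_k,\tag{8}$$
where $V^\sharp$ is obtained from $V$ by replacing $f_lf_k$ with $f_k^\dagger f_l^\dagger$.

Formula (8) defines a Hamiltonian for any list of $n$ *modes* $(\omega_k,z_k)$, including complex ones. Note that $V=(\sum\omega_lz_lf_l)(\sum z_kf_k)$. Suppose $\|z\|_2\le2$ and $|\omega_k|\le W$, with $W\ge1$. Then moving $z$ by $\delta$ in norm changes (8) by at most $CW^2\delta$. Moving every energy by at most $\delta$ changes it by at most $C(W+n)\delta$.

We use the following standard facts [18]. Let $X_0$ be normal with $\operatorname{gap}(X_0)\ge\gamma$. On the ball $\|X-X_0\|\le\gamma/10$, the eigenvalues of $X$ are simple, analytic and $C$-Lipschitz, and are labelled by those of $X_0$. Each eigenprojection moves by at most $C\|X-X_0\|/\gamma$. First-order perturbation theory has error at most $C\|X-X_0\|^2/\gamma$.

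For eigenvalues labelled by occupations $x_k\in\{0,1\}$, write $\nabla_kE=E|_{x_k=1}-E|_{x_k=0}$. Conjugation by $(-1)^{\hat n_k}$ shows that $E$ is even in $z_k$. If $z_k=0$, mode $k$ decouples and $\nabla_kE=\omega_k$. Hence, on a polydisc of analyticity centered at $z_k=z_l=0$,
$$\nabla_k\nabla_lE\ \text{ is divisible by }z_k^2z_l^2.\tag{9}$$

**Lemma 2.** Fix $n$ and $\kappa>0$. Consider $n$ modes with $|\omega_k|\le h/\kappa$, such that the $2^n$ subset sums of the energies are $\kappa h$-separated. Suppose $1/2\le|z_1|\le1$ and $|z_k|\le1/(\kappa h)$ for $k\ge2$. Then, for $k\neq l$ and any occupations of the other modes,
$$\nabla_k\nabla_lE=Uz_k^2z_l^2(\omega_k-\omega_l)^2\big(1+O(1/h)\big).$$
The implied constant depends on $n,\kappa,U$.

*Proof.* Put $y_l=hz_1z_l$ and $\zeta=1/(hz_1^2)$. Then
$$V=\sum_{l\ge2}\frac{\omega_l-\omega_1}hy_lf_lf_1+\zeta\sum_{2\le k<l}\frac{\omega_l-\omega_k}hy_ky_lf_lf_k .$$
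Treat $y$ and $\zeta$ as independent variables in the polydisc $|y_l|\le1/\kappa$, $|\zeta|\le1$, where $\|V\|$ and $\|V^\sharp\|$ are $O(1)$. We obtain
$$E(x)=\sum_k\omega_kx_k+U\sum_{k<l}(\omega_k-\omega_l)^2z_k^2z_l^2x_kx_l+\mathcal R(x),$$
with $\mathcal R$ analytic and $O(1/h)$. By parity conjugations, $\mathcal R$ is even in each $y_l$ and in $\zeta$.

The difference $\nabla_1\nabla_l\mathcal R$ vanishes at $y_l=0$. It is therefore $O(|y_l|^2/h)=O(h|z_1z_l|^2)$.

For $k,l\ge2$, the difference $\nabla_k\nabla_l\mathcal R$ vanishes at $y_k=0$ and at $y_l=0$. It also vanishes at $\zeta=0$, because there $\hat n_1$ is conserved and the other modes are free fermions. It is therefore $O(|\zeta y_ky_l|^2/h)=O(h|z_kz_l|^2)$. Finally, $|\omega_k-\omega_l|\ge\kappa h$. ∎

*Proof of Theorem 2.* As in Refs. [8, 19], consider the product of $E_a+E_b-E_c-E_d$ over all quadruples with $\{a,b\}\ne\{c,d\}$. It is symmetric in the eigenvalues, and hence a polynomial in $v\in\mathbb R^N$. It suffices to find one $v$ at which it is nonzero.

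Take $v_j=h\theta_j$ with rationally independent $\theta_j$, and let $h\to\infty$. Label each mode by the site at which it concentrates. Then $\omega_k=h\theta_k+O(1)$, and (1) shows that $|z_k|$ has exact order $h^{1-k}$. So Lemma 2 applies.

Regard $a,b,c,d$ as occupation vectors. If $a+b\ne c+d$, the factor has order $h$. Otherwise the sets
$$X=\{k:c_k=a_k\ne b_k\},\qquad Y=\{l:c_l=b_l\ne a_l\}$$
are both nonempty. Telescoping writes the factor as $\sum_{k\in X,l\in Y}\pm\nabla_k\nabla_lE$. The $(k,l)$ term has exact order $h^{6-2k-2l}$. The single term $(\min X,\min Y)$ dominates, so the factor is nonzero for large $h$. ∎

We will need Lemmas 1 and 2 of Ref. [8]: for every unit vector $\phi$ of $n$ qubits and every $\alpha\ge1$,
$$\mathbb E_\Psi|\langle\phi|\Psi\rangle|^{2\alpha}\le(1+\alpha)^{-n}.\tag{10}$$

*Proof of Corollary 2.* Let $\sigma$ be the time-averaged state, and let $\sigma_A,\sigma_{\bar A}$ be its restrictions to the two halves. With non-degenerate gaps, the time-averaged purity of a half is at most $\operatorname{tr}\sigma_A^2+\operatorname{tr}\sigma_{\bar A}^2$ [20]. Each term is at most $2^{N/2}\operatorname{tr}\sigma^2$. By (10), $\mathbb E_\Psi\operatorname{tr}\sigma^2\le(2/3)^N$. Now use $S\ge-\ln\operatorname{tr}\rho^2$ and Jensen's inequality. ∎

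## Appendix C: Level spacing and effective interaction

For a chain $[1,M]$, let $H^{(n)}$ be the Hamiltonian (8) of the modes labelled $1,\dots,n$.

**Lemma 3.** Given $\eta,\beta>0$, there are $n_0\ge100$ and $\kappa>0$ such that, for large $h$ and all $M\ge n_0$, the following hold with probability at least $1-\beta$.

- **(G1)** $|\phi_k(j)|\le h^{-(1-\eta)|j-k|}$ whenever $|j-k|\ge\sqrt k$.
- **(G2)** The first $n_0$ modes satisfy the hypotheses of Lemma 2.
- **(G3)** $\operatorname{gap}(H^{(n)})\ge h^{-\eta n}$ for $n_0\le n\le M$.

*Proof.* We choose $n_0$ large, then $\kappa$ small, then $h$ large. By (4), the probability that (G1) fails tends to zero as $h\to\infty$, uniformly in $M$.

With probability close to $1$, the subset sums of $v_1,\dots,v_{n_0}$ are $2\kappa h$-separated, and $\phi_k(k)^2\ge3/4$ for $k\le n_0$. Then $|\omega_k-v_k|\le1$ and $|z_k|\le1/|\omega_k-v_1|$, which gives (G2). The interaction has norm at most $|U|$, so (G3) holds at $n=n_0$.

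By (G1), $|z_k|\le h^{-0.9k}$ for $k\ge n_0/5$. Hence, for $n>n'\ge n_0/5$,
$$\Big\|H^{(n)}-H^{(n')}-\sum_{n'<k\le n}\omega_k\hat n_k\Big\|\le h^{-n'/2}.\tag{11}$$

Suppose (G3) first fails at $n$. By (11), two eigenvalues of $H^{(n-1)}+\omega_n\hat n_n$ are within $2h^{-\eta n}$ of each other. They must differ in $\hat n_n$, since (G3) holds at $n-1$. Applying (11) to $H^{(n-1)}$ with $n'=\lfloor n/4\rfloor$ gives
$$\Big|\nu+\sum_{n'<k\le n}m_k\omega_k\Big|\le3h^{-\eta n},\qquad m_k\in\{0,\pm1\},\quad m_n=1,$$
where $\nu$ is a difference of eigenvalues of $H^{(n')}$.

We may assume, for all $n>n_0$, that $[1,\min\{2n,M\}]$ is $\lceil\sqrt n\rceil$-regular and that $\Lambda=\Lambda(n,\lfloor0.9n\rfloor)$ is not flat. By Lemma 1, the sum of the failure probabilities is small.

Replace the first $n'$ modes by their partners in $[1,n/2]$, and the modes $n'<k\le n$ by their partners in $\Lambda$. By (5),
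$$|\tilde\nu+F|\le4h^{-\eta n}.$$
Here $\tilde\nu$ is one of at most $C^n$ numbers determined by $(v_j)_{j\le n/2}$, and $F$ is a signed sum of eigenvalues of $J_\Lambda$. Since $\Lambda$ is not flat, $|\partial F/\partial v_j|>h^{-\sqrt n}$ for some $j>n/2$.

Fix $\tilde\nu$, $j$, and the signs, indexing the eigenvalues in increasing order. The function $F(v_j)$ is analytic. It is an eigenvalue of a matrix of size $4^{|\Lambda|}$ that is affine in $v_j$, namely the difference of two copies of the free Hamiltonian on $\Lambda$. Hence it takes all but finitely many values at most $16^n$ times.

By a change of variables, the last two inequalities hold together with probability at most $C16^nh^{\sqrt n-\eta n}$. A union bound costs another factor $C^n$. The sum over $n>n_0$ is small. ∎

We next define the effective interaction between two weakly coupled modes. Take a list of real modes with $\|z\|_2\le1$, and number the eigenvalues of its Hamiltonian increasingly by $s$. Append two modes $(\omega,z)$ and $(\omega',z')$. If the spectrum at $z=z'=0$ is simple, let $\Gamma_s(\omega,\omega')$ be the coefficient of $z^2z'^2$ in the mixed difference (9) for these two modes.

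Suppose that this spectrum has gap at least $\gamma$, where $\gamma\le1$, and that $W\ge1$ bounds all energies. Cauchy's estimate on $|z|,|z'|\le\gamma/(CW^2)$ gives
$$|\Gamma_s|\le CW^8\gamma^{-4},\qquad|\Gamma_s-\tilde\Gamma_s|\le C\delta W^8\gamma^{-4}.\tag{12}$$
In the second bound, $\tilde\Gamma_s$ belongs to any other data whose Hamiltonian differs by at most $\delta\le\gamma/20$ on this polydisc.

**Lemma 4.** Take the first $K\ge n_0$ modes of a chain satisfying (G1)–(G3). There is a set $\mathcal A\subset[-2h,2h]$, whose complement in this interval has measure at most $\beta h$, such that for $\omega\in\mathcal A$, all $s$, and all $u\ge1$,
$$\big|\{\omega'\in[-2h,2h]:|\Gamma_s(\omega,\omega')|<h^{-u}\}\big|\le o(1)\,h/u .$$
Here $o(1)\to0$ as $h\to\infty$, uniformly in $K$, the modes, $\omega$, $s$ and $u$.

*Proof.* Constants in this proof may depend on $\eta,\beta,n_0,\kappa$. Let $\mathcal A$ consist of the $\omega$ with two properties:

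- The subset sums of $\omega_1,\dots,\omega_{n_0},\omega$ are $\kappa'h$-separated.
- $\operatorname{gap}(H^{(n)}+\omega\hat n)\ge h^{-\eta n}$ for $n_0\le n\le K$.

For $\kappa'\le\kappa$, the excluded measure is at most $2\cdot3^{n_0}\kappa'h+2\sum_n4^nh^{-\eta n}$. This is at most $\beta h$ for a small fixed $\kappa'$.

Fix $\omega\in\mathcal A$, and put $W=2h+|\omega'|$ and
$$\theta(\omega')=\min\Big\{1,\ \min_{n_0\le n\le K}h^{\eta n}\operatorname{gap}(H^{(n)}+\omega\hat n+\omega'\hat n')\Big\}.$$
For $x\le1$, the real $\omega'$ with $\theta<x$ have measure at most $Cx\sum_n4^nh^{-\eta n}\le x$. Also $\theta(ih)=1$.

Let $\Gamma^{(n)}$ be the interaction for the first $n$ modes. We follow the state $s$ down from $n=K$ by setting $z_n=0$ at each step. This changes the Hamiltonian by $\delta\le CW^2h^{-0.9n}$. Use (12) with $\gamma=\theta h^{-\eta n}$, taking the second bound if $\delta\le\gamma/20$ and the first otherwise. In either case,
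$$|\Gamma^{(n)}-\Gamma^{(n-1)}|\le CW^{10}\theta^{-5}h^{(5\eta-0.9)n}.$$
Summing over $n$ gives $|\Gamma_s-\Gamma^{(n_0)}|\le W^{10}\theta^{-5}h^{-n_0/2}$. Together with (12) and Lemma 2, this has three consequences.

1. $|\Gamma_s|\le(W/\theta)^C$ whenever $\theta>0$.
2. $|\Gamma_s(\omega,ih)|\ge|U|h^2/2$.
3. Fix a small $\kappa''>0$. If $\theta=1$, $|\omega'|\le h/\kappa''$, and the subset sums including $\omega'$ are $\kappa''h$-separated, then $|\Gamma_s|\le C(\kappa'')h^2$.

Let $d\mu=h\,d\omega'/[\pi(h^2+\omega'^2)]$. The conditions in item 3 fail on a set of $\mu$-measure at most $C\kappa''+1/h$. Also $\|\ln(W/\theta)\|_{L^2(\mu)}\le C\ln h$. By the Cauchy–Schwarz inequality,
$$\int\ln^+|\Gamma_s/h^2|\,d\mu\le C(\kappa'')+C(\kappa''+1/h)^{1/2}\ln h .$$
Since $\kappa''$ is arbitrary, the left side is $o(\ln h)$.

The Rayleigh–Schrödinger formula shows that $\Gamma_s(\omega,\cdot)$ is rational, with only real poles. Thus $\ln|\Gamma_s(\omega,ih)|\le\int\ln|\Gamma_s|\,d\mu$. By item 2, $\int\ln^-|\Gamma_s/h^2|\,d\mu=o(\ln h)$ as well. The density of $\mu$ on $[-2h,2h]$ is at least $1/(5\pi h)$, so Markov's inequality finishes the proof. ∎

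## Appendix D: Proof of Theorem 1

Fix a small $\beta>0$ and put $\eta=\beta^3$. Take $h$ large, and then $L$ large. Set
$$r=\lceil\sqrt L\rceil,\qquad K=\lceil\beta^2L\rceil,\qquad q=\lceil\beta L\rceil,\qquad w=\min\{\ell,(L-\ell)_+\}.$$
Constants $C$ are again independent of $\beta$. We will show that
$$\mathbb E(S_\ell-w/2)_+\le C\beta L,\qquad\mathbb ES_\ell\ge w/2-C\sqrt\beta L.\tag{13}$$
These bounds imply the theorem. We use freely the continuity bound $|S(\rho)-S(\rho')|\le\ell\|\rho-\rho'\|_1+\ln2$ for $\ell$ qubits [21].

### D.1 Reduction to a chain of length $O(L)$

The second quantization of a single-particle unitary $O$ changes $S_\ell$ of any state by at most
$$C\sum_{i\le\ell<j}|O_{ij}|.\tag{14}$$
To see this, use the cosine–sine decomposition. Up to unitaries on each side of the cut, $O$ is a product of two-mode rotations. Their angles sum to at most $\pi/2$ times the trace norm of the off-diagonal block.

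Each rotation is generated by two commuting Pauli strings, and each string is locally equivalent to a two-qubit operator. A two-qubit Hamiltonian $X$ changes entanglement at rate at most $C\|X\|$, even with ancillas [22]. This proves (14).

Let $\mathcal W(t)$ be the interaction-picture evolution, and let $\mathcal W_n(t)$ be that of the chain $[1,n]$. Duhamel's formula gives, for $j\le n$,
$$\|(e^{-iJt}-e^{-iJ_{[1,n]}t})e_j\|\le tQ_{[1,n]}(j,n),\qquad\|\mathcal W-\mathcal W_n\|\le Ct^2\sum_{j=1,2}Q_{[1,n]}(j,n).\tag{15}$$

Suppose $\ell>5L$. Then $L<N$ and $t\le2h^{2L}$. Taking $n=\ell$ and using (3) gives $\mathbb E\,\ell\|\mathcal W-\mathcal W_\ell\|\le1$. The state $\mathcal W_\ell\Psi$ is a product across the cut. By (3) and (14), the free evolution adds $O(1)$ to its mean entropy. Hence $\mathbb ES_\ell=O(1)$, which proves (13).

Now suppose $\ell\le5L$, and put $M=\min\{N,\lceil11L\rceil\}$. Each of the $4^\ell$ Pauli strings on $[1,\ell]$ is a product of at most $2\ell$ Majorana operators on these sites. If $M<N$, then (3) and (15) show that truncating the chain at $M$ changes the reduced state by at most
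$$C\ell4^\ell h^{4L-6(1-\eta)L}$$
in mean trace norm. We may therefore work on $[1,M]$, where $L\le M\le12L$.

### D.2 Diagonalization

Let $\mathcal G$ be the event that $[1,M]$ is $r$-regular and that (G1)–(G3) hold for both chains $[1,M]$ and $[1,2K]$. Its complement has probability at most $3\beta$ and contributes $O(\beta L)$ to (13). We work on $\mathcal G$. We also assume $\ell\ge2K$, since otherwise (13) is trivial.

By (R1) and (1),
$$h^{-k-C\eta L}\le|z_k|\le h^{-k+C\eta L}.\tag{16}$$

Call the partners in $[1,M]$ of the first $K$ modes of $[1,2K]$ *inner*, and all other modes *outer*. Inner labels are at most $K+2r$, and outer labels exceed $K-2r$. In particular, outer modes have $|z_k|\le h^{-0.9K}$.

Let $H_0$ be (8) with all outer $z_k$ set to zero. Then
$$\|H-H_0\|\le h^{-K/2},\qquad\operatorname{gap}(H_0)\ge h^{-\eta M}/2.$$
Label the eigenvectors of $H_0$ by $\xi=(s,x,y)$. Here $s$ is the inner eigenstate, and $x,y$ are the outer occupations with labels $\le\ell$ and $>\ell$, respectively. Let $E(\xi)$ be the corresponding eigenvalue of $H$.

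These eigenvalues are analytic in the outer $z_k$ on the polydisc of radius $h^{-2\eta M}$. By (9) and the Schwarz lemma, for outer $k\ne l$ and any other occupations,
$$\nabla_k\nabla_lE=z_k^2z_l^2\big(\Gamma_s(\omega_k,\omega_l)+O(h^{-K/2})\big),\qquad|\Gamma_s|\le h^{C\eta L},\tag{17}$$
where $\Gamma_s$ is formed from the inner modes.

Apply the free-fermion unitary that sends $f_k$ to $c_k$. By (4) and (14), it changes the entropy by $O(1)$ in mean, uniformly over states. The vectors $|\xi\rangle$ then become products $|s,x\rangle\otimes|y\rangle$ across the cut.

Replacing all eigenprojections of $H$ by those of $H_0$ changes the evolution by at most $C2^Mh^{\eta M-K/2}\le h^{-K/3}$, at all times. It thus suffices to study
$$\psi(t)=\sum_\xi\psi_\xi e^{-iE(\xi)t}|\xi\rangle,\qquad p(\xi)=|\psi_\xi|^2,$$
where $\psi_\xi$ are the coefficients of $\Psi$. Note that $S_\ell(\psi(0))$ has mean $O(1)$.

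### D.3 Upper bound

Consider a projective measurement on one side of the cut. Let its outcomes $o$ have probabilities $p_o$, Shannon entropy $H(o)$, and post-measurement states $\psi_o$. Concavity and the mixing bound give
$$\sum_op_oS_\ell(\psi_o)\le S_\ell(\psi)\le H(o)+\sum_op_oS_\ell(\psi_o).\tag{18}$$

If $L=N$, measure all of $(s,x)$ when $\ell\le N/2$, and all of $y$ otherwise. The resulting states are products, so $S_\ell\le H(o)$.

If $L<N$, then $T=h^{2L}$. Measure $s$ and the outer occupations with labels up to
$$k_1=\min\{\ell,\max\{2K,L-\ell+\beta L\}\}.$$
For $k_1<k\le\ell<l$, (16) and (17) give $|\nabla_k\nabla_lE|\le h^{-\beta L}/T$. Given the outcome, $E$ is therefore a function of $x$ plus a function of $y$, up to an error $M^2h^{-\beta L}/T$. So $\psi_o$ evolves by a product unitary, up to a negligible error. Using both sides of (18),
$$S_\ell(\psi(t))\le H(o)+S_\ell(\psi(0))+O(1).$$

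In each case the measured outer labels lie in a fixed interval of length at most $w+C\beta L$. By subadditivity, $H(o)$ is at most $K\ln2$ plus the sum, over that interval, of the binary entropies of $\langle\Psi|f_k^\dagger f_k|\Psi\rangle$.

By (4), replacing $f_k$ with $c_k$ changes each term by at most $\beta$ in mean. The numbers $\langle\Psi|c_k^\dagger c_k|\Psi\rangle$ are independent and uniform on $[0,1]$. Their binary entropies have mean $1/2$, and the sum fluctuates by $O(\sqrt L)$. This proves the first bound in (13).

### D.4 Absence of cancellations

For the lower bound we may assume $w\ge10\beta L$. After the first $2K$ sites, divide the chain into
$$Y=(2K,2K+q],\quad\Lambda=(2K+q,\ell],\quad Y'=(\ell,\ell+q],\quad\Lambda'=(\ell+q,M].$$
Fill $\Lambda$ and $\Lambda'$ with *blocks* of $q$ consecutive labels. Leave $K$ labels between neighboring blocks, and at least $K$ at each end. There are $O(1/\beta)$ blocks, and they contain all but $O(\beta L)$ labels.

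**Lemma 5.** On an event $\mathcal G'\subset\mathcal G$ of probability at least $1-4\beta$, one can declare, for each $s$, some block labels *active* so that the following hold.

1. For each $s$, the number of inactive labels, multiplied by $\mathbf 1_{\mathcal G'}$, has mean $O(\beta L)$.
2. Suppose $(s,x,y)$ and $(s,x',y')$ differ only at active labels. Let $k_0$ and $l_0$ be the first labels at which $x\neq x'$ and $y\neq y'$. If both exist, then
$$\Omega:=E(s,x,y)-E(s,x',y)-E(s,x,y')+E(s,x',y')$$
satisfies $|\Omega|\ge h^{-2(k_0+l_0)-\beta L}$.

*Proof.* The potentials in $Y$ and $Y'$ will serve to vary the boundary amplitudes, with all other data held fixed.

*Step 1: Separating the variables.* For a block label $k$, let $(\lambda_k,u_k)$ be its partner in $\Lambda$ or $\Lambda'$, with peak $i_k$. Put
$$\tilde z_k=u_k(i_k)/P_{[1,i_k-1]}(\lambda_k).$$
Let $\tilde\Gamma_s$ be the interaction formed from the first $K$ modes of $[1,2K]$. By (5), (6) and (12), for block labels $k\le\ell<l$,
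$$z_k^2=\tilde z_k^2\big(1+O(h^{-K/4})\big),\qquad\Gamma_s(\omega_k,\omega_l)=\tilde\Gamma_s(\lambda_k,\lambda_l)+O(h^{-K/4}),\tag{19}$$
and the first relation also holds for $l$.

For signed sets $a$ and $b$ of eigenvectors of $J_\Lambda$ and $J_{\Lambda'}$, define by the same formulas
$$F_l=\sum_ka_k\tilde z_k^2\,\tilde\Gamma_s(\lambda_k,\lambda_l),\qquad F=\sum_lb_l\tilde z_l^2F_l .$$
The potentials in $Y\cup Y'$ enter only through the determinants $P$, and $F_l$ does not depend on those in $Y'$.

As a function of one $v_j$ with $j\in Y$, the function $F_l$ is zero or is rational with at most $4M$ zeros and poles. The same holds for $F$ with $j\in Y'$. Its logarithmic derivative can exceed $h^{\eta L}$ only within $4Mh^{-\eta L}$ of a zero or pole. There are at most $C^L$ choices of $s,a,b,l,j$. So, except with probability $C^Lh^{-\eta L}\le\beta$, all of them satisfy
$$|F_l|\ge h^{-\eta L}\max_{j\in Y}|\partial_jF_l|,\qquad|F|\ge h^{-\eta L}\max_{j\in Y'}|\partial_jF|,\tag{20}$$
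where $\partial_j=\partial/\partial v_j$. Let $\mathcal G'$ be the intersection of this event with $\mathcal G$.

*Step 2: Most amplitudes vary independently.* Let $(\mu_a,\chi_a)$ be the labelled eigenpairs of $J_Y$. Let $Y^*$ consist of the $j\in Y$ at distance more than $K$ from the complement of $Y$ for which $\chi_j(j)^2\ge3/4$. By (4), $\mathbb E|Y\setminus Y^*|\le3K$.

Fix a block $B\subset\Lambda$. For $j\in Y^*$ and $k\in B$,
$$\partial_j\tilde z_k^2=-2\tilde z_k^2G_{[1,i_k-1]}(j,j;\lambda_k)=-2\tilde z_k^2\big(A_{jk}+O(h^{-K/4})\big),\tag{21}$$
$$A_{jk}=\sum_{a\in Y}\frac{\chi_a(j)^2}{\mu_a-\omega_k}.$$
The last equality in (21) follows from the resolvent identity. Indeed, (R3) bounds both resolvents by $h^r$. By (R1), the entries of $G_Y$ from $j$ to the ends of $Y$ are at most $qh^{r-(1-\eta)K/2}$.

The matrix $(\chi_a(j)^2)_{j\in Y^*,a\in Y}$ has a diagonally dominant square submatrix. It therefore has a right inverse of $\ell^\infty$ norm at most $2$. The inverse of the Cauchy matrix $(1/(\mu_a-\omega_k))$ has entries of modulus
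$$\frac{\prod_{k'\in B}|\mu_a-\omega_{k'}|\ \prod_{a'\ne a}|\omega_k-\mu_{a'}|}{\prod_{a'\ne a}|\mu_a-\mu_{a'}|\ \prod_{k'\in B\setminus\{k\}}|\omega_k-\omega_{k'}|}.$$
The numerator is at most $(4h)^{2q-1}$. Each product in the denominator is at least $h^{q-C\eta L}$, by (R1) and the second identity in (1). For the second product, apply that identity to $[1,M]$ and remove $M-q$ factors, each at most $4h$. Hence $A$ has a right inverse of norm at most $h^{C\eta L}$.

Choose a set $B^*\subset B$ of $|Y^*|$ columns of $A$ whose minor has maximal modulus. By Cramer's rule, every column is a combination of these with coefficients of modulus at most $1$. The square submatrix thus has an inverse of norm at most $qh^{C\eta L}$. With (21), this gives, for all constant coefficients $g_k$,
$$\max_{j\in Y}\Big|\partial_j\sum_{k\in B^*}g_k\tilde z_k^2\Big|\ge h^{-C\eta L}\max_{k\in B^*}|g_k\tilde z_k^2|.\tag{22}$$

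Do the same for the blocks of $\Lambda'$, using $Y'$. The expected total number of discarded labels is $O(K/\beta)=O(\beta L)$.

*Step 3: Removing weak interactions.* Apply Lemma 4 to the chain $[1,2K]$. Discard each block label $k\le\ell$ for which $\lambda_k\notin\mathcal A$, or for which $|\tilde\Gamma_s(\lambda_k,\lambda')|<h^{-\eta L}$ for some eigenvalue $\lambda'$ of $J_{\Lambda'}$.

The intervals $[1,2K]$, $\Lambda$ and $\Lambda'$ are disjoint, so their potentials are independent. By Wegner's estimate, the expected number discarded is at most
$$\beta M+o(1)\,M^2/(\eta L)=O(\beta L).$$
Declare the remaining labels active. This proves item 1.

*Step 4: The bound on $\Omega$.* Put $a=x-x'$ and $b=y-y'$. Telescoping gives $\Omega=\sum_{k,l}a_kb_l\nabla_k\nabla_lE$, with the differences evaluated at intermediate configurations.

Let $B$ and $B'$ be the blocks containing $k_0$ and $l_0$. Every term outside $B\times B'$ has $k+l\ge k_0+l_0+K$. By (16), (17) and (19),
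$$\Omega=F+O\big(h^{-2(k_0+l_0)-K/5}\big),$$
where $F$ is formed from the restrictions of $a,b$ to $B,B'$. Apply (20) and (22), first in $Y'$ and then in $Y$:
$$|F|\ge h^{-C\eta L}|\tilde z_{l_0}^2F_{l_0}|\ge h^{-C\eta L}\big|\tilde z_{k_0}^2\tilde z_{l_0}^2\tilde\Gamma_s(\lambda_{k_0},\lambda_{l_0})\big|\ge h^{-2(k_0+l_0)-C\eta L}.$$
Since $C\eta L<K/10$ for small $\beta$, item 2 follows. ∎

### D.5 Lower bound

Work on $\mathcal G'$, and put $w'=\lfloor w\rfloor-2q$. For $0\le k\le w'$, let $I_k$ be the set of block labels in
$$[1,k]\cup(\ell,\ell+w'-k].$$
Then $|I_k|\ge w-C\beta L$.

Consider two configurations with the same $s$ that differ only at active labels. Call them *resonant* if $|\Omega|<h^{\beta L}/T$. Since $T\ge h^{2L}$, Lemma 5 shows that a resonant pair has $x=x'$, or $y=y'$, or $k_0+l_0>L-\beta L$. Consequently,
$$\text{a resonant pair agrees on }I_k\text{ for some }k.\tag{23}$$
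Explicitly, take $k=w'$ if $x=x'$, take $k=0$ if $y=y'$, and otherwise take $k=\min\{k_0-1,w'\}$.

We next show that agreement on $I=I_k$ is unlikely. Let $p_I$ be the marginal of $p$. It is given by the expectations in $\Psi$ of projections $\Pi$ onto occupation patterns in $I$.

Let $X$ be the set of sites in $[1,k+K]\cup(\ell,\ell+w'-k+K]$. By (R1), each $f_j^\dagger f_j$ with $j\in I$ is within $Ch^{-K/2}$ of an operator on $X$. Thus $\Pi$ is within $h^{-K/3}$ of its normalized partial trace onto $X$. The latter is a positive operator of trace $2^{|X|-|I|}=e^{O(\beta L)}$.

Expand this operator in eigenvectors, and apply (10) and Minkowski's inequality. For $\delta=\sqrt\beta$, we get
$$\mathbb E_\Psi\sum_{\xi_I}p_I(\xi_I)^{1+\delta}\le e^{C\beta L}(1+\delta/2)^{-w}.$$
Put $u=e^{-w/2+C'\sqrt\beta L}$, with $C'$ a large constant. By Markov's inequality, the expected total weight of patterns with $p_I>u$ is at most $e^{-\beta L}$.

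Delete from $\psi(t)$ every $\xi$ for which $p_{I_k}(\xi_{I_k})>u$ for some $k$, and renormalize. Except with probability $e^{-\beta L/3}$ over $\Psi$, the deleted weight is at most $e^{-\beta L/3}$. The entropy then changes by $O(1)$, and the new weights satisfy $\tilde p\le2p$.

Now measure $s$, and then the outer occupations that are inactive for this $s$. These are local measurements. Since $\mathbb E_\Psi p(s)=2^{-K}$, item 1 of Lemma 5 gives $\mathbb EH(o)=O(\beta L)$.

Let $\rho_o$ be the unnormalized reduced state for outcome $o$, with trace $p_o$. By (18) and Jensen's inequality,
$$S_\ell\ge-\sum_op_o\ln\frac{\operatorname{tr}\rho_o^2}{p_o^2}\ge-\ln\sum_o\operatorname{tr}\rho_o^2-H(o).\tag{24}$$
Writing $\tilde\psi$ for the new amplitudes, we have
$$\sum_o\operatorname{tr}\rho_o^2=\sum\tilde\psi_{sxy}\,\overline{\tilde\psi_{sx'y}}\,\tilde\psi_{sx'y'}\,\overline{\tilde\psi_{sxy'}}\,e^{-i\Omega t}.$$
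The sum runs over pairs $\xi=(s,x,y)$ and $\xi'=(s,x',y')$ with the same outcome.

The average of $e^{-i\Omega t}$ over $[T,2T]$ has modulus at most $\min\{1,2/(T|\Omega|)\}$. The modulus of the amplitude product is at most
$$\tfrac12\big[\tilde p(s,x,y)\tilde p(s,x',y')+\tilde p(s,x,y')\tilde p(s,x',y)\big],$$
and $|\Omega|$ is symmetric under $y\leftrightarrow y'$. By (23),
$$\mathbb E_t\sum_o\operatorname{tr}\rho_o^2\le2h^{-\beta L}+\sum_{\text{resonant}}\tilde p(\xi)\tilde p(\xi')\le2h^{-\beta L}+2(w'+1)u\le e^{-w/2+C\sqrt\beta L}.$$

Insert this into (24), apply Jensen's inequality in $t$, and average over $\Psi$ and the fields. The excluded events cost $O(\beta L)$. This proves the second bound in (13), and with it Theorem 1. ∎
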